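\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{QUESTION}[THM]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ce}{\mathcal E}
\newcommand{\ci}{\mathcal I}
\newcommand{\cv}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sing}{Sing}
\numberwithin{equation}{section}

\title[Chaotic minimal sets]{Chaotic minimal sets on smooth surfaces in $\PP^3$}
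\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Camacho, Lins Neto and Sad asked whether a foliation of $\PP^2$ can have an
exceptional minimal set, and proved that such a set would be \emph{chaotic}:
it would carry no invariant transverse measure. On smooth hypersurfaces of
dimension at least three, foliations of codimension one have no exceptional
minimal sets at all. We show that surfaces behave differently. In every large
degree there is a smooth surface in $\PP^3$ with a foliation having a chaotic
minimal set, which can be chosen to be a real analytic Levi-flat hypersurface
or to be transversely a Cantor set. Such surfaces also exist among the very
ample divisors of every smooth projective threefold. One step of the proof
shows that each blow-up of $\PP^2$ at distinct points is the image of a smooth
surface in $\PP^3$ under a morphism.
\end{abstract}

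\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about holomorphic foliations with leaves that keep away from the
singular set. Our purpose is to decide whether, on a smooth hypersurface of
projective space, such leaves can have complicated transverse dynamics.

The subject begins with \cite{cls}. An \emph{exceptional minimal set} of a
foliation $\cf$ of codimension one is a non-empty, compact, invariant and
proper subset which is disjoint from $\sing(\cf)$, has all its leaves dense,
and is not a single leaf. Following \cite{canales}, we call it \emph{chaotic}
if it supports no invariant transverse measure. Camacho, Lins Neto and Sad
asked whether exceptional minimal sets exist on $\PP^2$, and showed that any
example would be chaotic. Lins Neto \cite{linsneto} excluded them from $\PP^n$
for $n\ge3$. Brunella and Perrone \cite{brunella-perrone} did so for all
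projective manifolds of dimension at least three with cyclic Picard group, in
particular for all smooth hypersurfaces of dimension at least three. For
recent work on the accumulation of leaves at singular points of surfaces, see
\cite{correa-reis}.

Among smooth hypersurfaces, then, only the surfaces in $\PP^3$ remain, the
plane being the one of degree one. Some of them are known to contain compact
Levi-flat hypersurfaces. One can take the preimage of a circle under a
fibration. One can also descend a real subtorus to a Kummer surface (compare
\cite{ohsawa}), and certain Kummer surfaces are smooth quartics \cite{inose}.
All of these carry invariant transverse measures. The standard chaotic
examples come from flat $\PP^1$-bundles over curves of genus at least two and
from their branched covers \cite{diederich-ohsawa,deroin-dupont}, whereas a
smooth surface in $\PP^3$ is simply connected and does not map onto such a
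curve. We know of no earlier chaotic example on a smooth hypersurface. Here we
shall
\begin{enumerate}[(i)]
\item construct such examples in every large degree;
\item prescribe their transverse structure; and
\item do the same inside an arbitrary smooth projective threefold.
\end{enumerate}
The precise statements follow.

\subsection{Existence results}
Call a discrete, non-elementary subgroup $G\subset\mathrm{PSL}_2(\C)$
\emph{admissible} if
\begin{itemize}
\item it is generated by elements $r_1,\dots,r_{12}$ of order two, not
necessarily distinct, with $r_1\cdots r_{12}=1$; and
\item its limit set $K\subset\PP^1$ has measure zero and contains no fixed
point of any $r_i$.
\end{itemize}
Round circles, quasi-circles and Cantor sets occur as such limit sets (Example
\ref{examples}). A set $M$ is \emph{modelled on $K$} if, near each of its
points, the foliation is defined by a holomorphic submersion $z$ to $\PP^1$
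for which $M=\{z\in K\}$.

\begin{THM}\label{THM:main}
Let $G$ be an admissible group with limit set $K$. There is an integer $d_0$
such that, for every $d\ge d_0$, some smooth surface $\Sigma\subset\PP^3$ of
degree $d$ carries a holomorphic foliation with a chaotic exceptional minimal
set modelled on $K$.
\end{THM}

Taking $K$ to be a round circle, we obtain:

\begin{COR}\label{COR:levi}
For every sufficiently large $d$, some smooth surface of degree $d$ in $\PP^3$
contains a compact, connected, real analytic Levi-flat hypersurface whose Levi
foliation has dense leaves and no invariant transverse measure.
\end{COR}

The bound $d_0$ serves for all threefolds at once.

\begin{THM}\label{THM:threefold}
Let $K$ and $d_0$ be as in Theorem \ref{THM:main}. Let $X$ be a smooth
projective threefold and $L$ a very ample line bundle on $X$. For every
$d\ge d_0$, some smooth member of $|L^{\otimes d}|$ carries a holomorphic
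foliation with a chaotic exceptional minimal set modelled on $K$.
\end{THM}

\subsection{Images of smooth surfaces in $\PP^3$}
Our minimal sets are pulled back from the suspension $R$ of $G$ over a
projective line with twelve orbifold points. This is a singular rational
surface, described in Section \ref{S:suspension}. Pulling back a suspension by
a transverse map is a known way of producing examples \cite{deroin-dupont}.
The difficulty is to find a morphism onto $R$ whose source is a smooth surface
in $\PP^3$: a general projection of a given surface to $\PP^3$ acquires a
double curve. We obtain the morphism as a composite
\[
\Sigma\longrightarrow W\longrightarrow R,
\]
where $W$ is a blow-up of $\PP^2$ with \emph{no infinitely near points}. The
second arrow is built in Section \ref{S:plane} from the twelve nodal members
of a pencil of cubics. The first comes from the next result, proved in Section
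\ref{S:space}.

\begin{THM}\label{THM:image}
Let $W$ be the blow-up of $\PP^2$ at finitely many distinct points. For every
sufficiently large $d$ there are a smooth surface $\Sigma\subset\PP^3$ of
degree $d$ and a surjective morphism $\Sigma\to W$.
\end{THM}

Both arrows must be transverse to the foliation along a set which is not
algebraic. The general position arguments ensuring this are gathered in
Appendix \ref{S:appendix}.

\subsection{Scope of the results}
The original problem of \cite{cls}, which is the case $d=1$, is not settled
here, and we do not estimate $d_0$. Our surfaces contain a twisted cubic and
many lines, so they are special among the surfaces of their degree. In
particular, we leave the following unanswered.

\begin{QUESTION}
What is the least degree of a smooth surface in $\PP^3$ carrying a chaotic
exceptional minimal set?
\end{QUESTION}

\subsection*{Notations and conventions}
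\begin{enumerate}[(1)]
\item The ground field is $\C$, and $\DD$ is the unit disc. For a vector
bundle $V$, we write $\PP(V)$ for the bundle of lines in $V$.
\item All foliations have codimension one. On a smooth projective surface, a
foliation is given by a non-zero rational $1$-form and has finitely many
singular points.
\item An invariant transverse measure is non-zero, is finite on compact
subsets of transversals, and is preserved by holonomy.
\item A subset of a manifold is \emph{null} if it has Lebesgue measure zero in
every chart. ``Almost every'' means outside a null set.
\item A finite-dimensional space $H$ of sections of a vector bundle
\emph{generates $1$-jets} on an open set $U$ if, for each $x\in U$, every
$1$-jet at $x$ is that of a member of $H$.
\end{enumerate}

\section{Suspensions over a line with twelve orbifold points}
\label{S:suspension}

\subsection{Admissible groups}
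We use three facts about a non-elementary discrete group $G$ with limit set
$K$, for which see \cite[Ch.~5]{beardon}. The set $K$ is perfect; every
$G$-orbit in $K$ is dense in $K$; and $G$ contains a loxodromic element, whose
fixed points lie in $K$.

\begin{ex}\label{examples}
(a) A cocompact Fuchsian group of genus zero with twelve cone points of order
two is admissible. Its limit set is $\mathbb R\cup\{\infty\}$, and elliptic
elements of $\mathrm{PSL}_2(\mathbb R)$ have no fixed point there.

(b) The quasi-Fuchsian deformations of the groups in (a) are admissible, since
quasiconformal maps preserve null sets. Their limit sets are quasi-circles.

(c) For $c\in\{-3,0,3\}$, the involution $z\mapsto c-1/(z-c)$ exchanges the
inside and the outside of the circle $|z-c|=1$, and fixes $c\pm i$. These
three involutions generate a non-elementary Fuchsian group of the second kind,
so its limit set is a Cantor subset of $\mathbb R$. Listing each involution
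four times in a row, we see that the group is admissible.
\end{ex}

From here on, $G$, the $r_i$ and $K$ are fixed.

\subsection{The surface $R$ and its minimal set}\label{SS:R}
Let $b_1,\dots,b_{12}\in\PP^1$ be distinct points, to be specified in Section
\ref{S:plane}. Let $C\to\PP^1$ be the double cover branched at these points
and $\iota$ its involution. The curve $C$ has genus five. Write
$C=\DD/\Gamma_0$, and let $\Gamma\supset\Gamma_0$ be the group of all lifts to
$\DD$ of $\mathrm{id}_C$ and $\iota$. Then
\[
\Gamma=\langle\gamma_1,\dots,\gamma_{12}\mid
\gamma_i^2=1,\ \gamma_1\cdots\gamma_{12}=1\rangle,
\]
and the non-trivial elements with a fixed point in $\DD$ are the conjugates of
the $\gamma_i$. Define a surjection $\rho:\Gamma\to G$ by
$\gamma_i\mapsto r_i$, let $\Gamma$ act diagonally on $\DD\times\PP^1$, and
put
\[
P=(\DD\times\PP^1)/\Gamma_0,\qquad R=(\DD\times\PP^1)/\Gamma,\qquad
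\Lambda=(\DD\times K)/\Gamma.
\]
The projection $\pi:P\to C$ is a holomorphic $\PP^1$-bundle, so $P$ is
projective. The involution $\iota$ lifts to $P$ with finitely many fixed
points, and $R=P/\iota$ is a normal projective surface. Let $R^\circ\subset R$
be the complement of the image of these fixed points. The discs
$\DD\times\{w\}$ define an $\iota$-invariant regular foliation on $P$,
transverse to the fibres of $\pi$. It descends to a regular algebraic
foliation $\cR$ on $R^\circ$.

\begin{lemma}\label{L:Lambda}
The set $\Lambda$ is a compact invariant subset of $R^\circ$, modelled on $K$.
Moreover:
\begin{enumerate}[(1)]
\item every leaf of $\Lambda$ is dense in $\Lambda$;
\item no leaf of $\Lambda$ is contained in an algebraic curve;
\item some loop in a leaf of $\Lambda$ has a holonomy germ whose multiplier
has modulus less than one.
\end{enumerate}
\end{lemma}

\begin{proof}
As $K$ is $G$-invariant, it contains no fixed point of a conjugate of an
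$r_i$. So $\Gamma$ acts freely on $\DD\times K$, which gives the first
assertion. Item (1) holds because the orbits of $G$ in $K$ are dense. A curve
containing a leaf would contain $\Lambda$ by (1), and would then meet every
fibre of $R\to\PP^1$ in an infinite set. This is impossible, whence (2).

For (3), choose $\gamma\in\Gamma$ with $\rho(\gamma)$ loxodromic, and a fixed
point $w\in K$ of $\rho(\gamma)$. A path in $\DD\times\{w\}$ from $(z,w)$ to
$(\gamma z,w)$ projects to a loop. The holonomy germs of this loop and of its
inverse are the germs of $\rho(\gamma)^{\pm1}$ at $w$.
\end{proof}

\begin{lemma}\label{L:V}
There are an $\iota$-linearized bundle $V$ of rank two on $C$, an equivariant
isomorphism $P\simeq\PP(V)$ over $C$, and an $\iota$-invariant section $e$ of
$V$ without zeros.
\end{lemma}

\begin{proof}
By Tsen's theorem, $R\to\PP^1$ has a rational section. Away from the $b_i$ we
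have $P=R\times_{\PP^1}C$, so we get an $\iota$-invariant section
$\sigma\subset P$ of $\pi$. The line bundle $\co_P(\sigma)$ is naturally
linearized, hence so is $V'=(\pi_*\co_P(\sigma))^\vee$, and $P\simeq\PP(V')$
equivariantly. The section $\sigma$ corresponds to an invariant line subbundle
$N\subset V'$. Take $V=V'\otimes N^\vee$, with $e$ given by the inclusion of
$N$.
\end{proof}

\subsection{Pull-back of the minimal set}

\begin{dfn}
A holomorphic map $f:S\to R$ from a complex manifold is \emph{transverse along
$\Lambda$} if, for each $x\in f^{-1}(\Lambda)$, the image of $\mathrm df_x$ is
not contained in the tangent line of $\cR$.
\end{dfn}

Equivalently, $z\circ f$ is a submersion at $x$, where $z$ is a submersion
defining $\cR$ near $f(x)$. The foliation $f^*\cR$ is then regular near
$f^{-1}(\Lambda)$. This set is invariant and modelled on $K$, and so it is
null in $S$.

\begin{prop}\label{P:pullback}
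Let $S$ be a smooth, connected, projective surface and $f:S\to R$ a surjective
morphism which is transverse along $\Lambda$. Then $f^*\cR$ has a chaotic
exceptional minimal set $M$ which is open in $f^{-1}(\Lambda)$. In particular,
$M$ is modelled on $K$.
\end{prop}

\begin{proof}
\emph{Step 1: $f$ is finite over a neighbourhood of $\Lambda$.} Suppose that
an irreducible curve $D$ is sent to a point $y\in\Lambda$. Let $z$ be a
submersion defining $\cR$ near $y$, with $z(y)=0$. Near $D$, the function
$z\circ f$ is a submersion with zero divisor $D$, so $D^2=0$. On the other
hand, if $A$ is ample on $R$, then $(f^*A)^2>0$ and $f^*A\cdot D=0$. The Hodge
index theorem gives $D^2<0$, a contradiction. Thus $f$ is finite over a
Zariski open set $R_1$ with $\Lambda\subset R_1\subset R^\circ$. Choose an
algebraic curve $\Delta\subset R$ such that $f$ is \'etale over
$R_1\setminus\Delta$.

\emph{Step 2: choice of $M$.} By Zorn's lemma, $f^{-1}(\Lambda)$ contains a
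minimal non-empty compact invariant subset $M$. All leaves of $M$ are dense in
$M$. By Step 1, $f$ restricts to a non-constant holomorphic map from each leaf
of $M$ to a leaf of $\Lambda$, and such a map is open. So $f(M)$ meets each
leaf of $\Lambda$ in a set which is open and closed in that leaf. Hence $f(M)$
is compact and invariant, and $f(M)=\Lambda$ by Lemma \ref{L:Lambda}(1).

\emph{Step 3: $M$ is open in $f^{-1}(\Lambda)$.} By Lemma \ref{L:Lambda}(2)
there is a non-empty open subset $O$ of $\Lambda$ whose preimage is a finite
disjoint union of open subsets $O_j$ of $f^{-1}(\Lambda)$, each mapped
homeomorphically onto $O$. The sets $f(M\cap O_j)$ are closed in $O$ and cover
it, so one of them has an interior point. Therefore the interior of $M$ in
$f^{-1}(\Lambda)$ is non-empty. This interior is invariant, and by minimality
its complement in $M$ is empty. It follows that $M$ is modelled on $K$. Since
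$K$ is uncountable near each of its points and is null, $M$ is neither a single
leaf nor all of $S$.

\emph{Step 4: $M$ is chaotic.} Let $\alpha$ be a loop as in Lemma
\ref{L:Lambda}(3). Its leaf is not contained in $\Delta$, so it meets $\Delta$
in a set which is discrete in the leaf. After a homotopy within the leaf,
$\alpha$ avoids $\Delta$. As $f(M)=\Lambda$, some positive power of $\alpha$
lifts to a loop in a leaf of $M$, based at a point $x$. Its holonomy $h$ is a
contraction, so there is a small transversal disc $\tau$ through $x$ with
$h(\tau)\subset\tau$ and $\bigcap_n h^n(\tau)=\{x\}$.

Suppose that $\mu$ is an invariant transverse measure on $M$. Then
\[
\mu(\tau)=\lim_{n\to\infty}\mu(h^n(\tau))=\mu(\{x\}),
\]
so $\mu(\tau\setminus\{x\})=0$. But the support of $\mu$ is closed and
invariant, hence equal to $M$, and $\tau\setminus\{x\}$ meets $M$ because $K$
is perfect. This is a contradiction.
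\end{proof}

\section{A blow-up of the plane mapping onto the suspension}\label{S:plane}

The aim of this section is the following.

\begin{thm}\label{T:plane}
For a suitable choice of $b_1,\dots,b_{12}$, there are a blow-up $W$ of
$\PP^2$ at finitely many distinct points and a surjective morphism $W\to R$
which is transverse along $\Lambda$.
\end{thm}

\subsection{A pencil of cubics and its double cover}
Take a general pencil of plane cubics. It has nine distinct base points, at
which all its members are smooth. It has twelve singular members, each
irreducible with a single node. Let $b_1,\dots,b_{12}\in\PP^1$ be their
parameters, and perform the construction of Section \ref{SS:R} with these
points.

Let $W_0$ be the blow-up of $\PP^2$ at the nine base points and the twelve
nodes. These are $21$ distinct points. The pencil becomes a morphism
$t:W_0\to\PP^1$ with
\begin{equation}\label{E:fibre}
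t^*(b_i)=F_i+2E_i,
\end{equation}
where $E_i$ is the exceptional curve over the $i$th node and $F_i$ is the
strict transform of the $i$th nodal cubic. The $F_i$ are disjoint smooth
rational curves with $F_i^2=9-9-4=-4$. Put $F=\bigcup F_i$. By Artin's
criterion \cite[Theorem 2.3]{artin}, there is a morphism
\[
c:W_0\longrightarrow Y
\]
onto a normal projective surface which contracts each $F_i$ to a point and is
an isomorphism elsewhere. (This way of producing and contracting
$(-4)$-curves is familiar from Coble surfaces and from \cite{lee-park}.)

Let $Z$ be the normalization of $W_0\times_{\PP^1}C$, with projections
\[
q:Z\longrightarrow W_0,\qquad g:Z\longrightarrow C.
\]
By \eqref{E:fibre}, $q$ is a double cover branched exactly along the smooth
curve $F$. So $Z$ is smooth. The involution $\iota$ acts on $Z$ with quotient
$W_0$ and fixed locus $q^{-1}(F)$, and $g$ is equivariant. Put
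$Z^\circ=Z\setminus q^{-1}(F)$.

\subsection{Invariant sections}
Let $V$ and $e$ be as in Lemma \ref{L:V}, and let $A$ be a very ample line
bundle on $Y$. For $k\ge1$ put
\[
\cv=g^*V\otimes q^*c^*A^{\otimes k},\qquad H=H^0(Z,\cv)^\iota.
\]

\begin{lemma}\label{L:sections}
For $k$ large, $H$ generates $1$-jets on $Z^\circ$, and a general member of
$H$ has no zero on $q^{-1}(F)$.
\end{lemma}

\begin{proof}
Let $\ce=(q_*g^*V)^\iota$. By the projection formula,
$H=H^0(Y,c_*\ce\otimes A^{\otimes k})$. On $W_0\setminus F$ the map $c$ is an
open immersion, and above this set $q$ is \'etale and $q^*\ce=g^*V$. For $k$
large, $c_*\ce\otimes A^{\otimes(k-1)}$ is globally generated. The sections of
$A$ generate $1$-jets at smooth points of $Y$. Taking products gives the first
assertion.

If $a\in H^0(Y,A)$ vanishes at none of the twelve points $c(F_i)$, then
$g^*e\otimes q^*c^*a^k\in H$ has no zero on $q^{-1}(F)$. As this curve is
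complete, having no zero on it is a Zariski open condition on $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:plane}]
Fix $k$ as in Lemma \ref{L:sections}. A non-zero $s\in H$ defines an
$\iota$-equivariant rational map
\[
\psi:Z\dashrightarrow P=\PP(V),\qquad x\longmapsto[s(x)],
\]
with $\pi\circ\psi=g$. We claim that almost every $s$ has the following
properties.
\begin{enumerate}[(a)]
\item The zeros of $s$ are finite in number and non-degenerate. None of them
lies over $F$ or over one of the $21$ exceptional curves of $W_0\to\PP^2$.
\item The map $\psi$ is dominant.
\item If $x\in Z^\circ$, $s(x)\neq0$ and $\psi(x)$ lies over $\Lambda$, then
$\psi$ is transverse at $x$ to the foliation of $P$.
\end{enumerate}
Indeed, $H$ generates the rank two bundle $\cv$ on $Z^\circ$. A general member
is therefore transverse to the zero section there, and has no zero on a given
curve in $Z^\circ$. With Lemma \ref{L:sections}, this gives (a). Since $H$
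generates $1$-jets, a general $\psi$ is non-constant along the fibre of $g$
through a chosen general point, which gives (b). Finally, (c) is Lemma
\ref{L:A2}, applied to $\PP(\cv|_{Z^\circ})=Z^\circ\times_CP$ with the
foliation pulled back from $P$.

Fix such an $s$. Its zeros form free $\iota$-orbits. Let $Z'$ be the blow-up
of $Z$ at these zeros and $W$ the blow-up of $W_0$ at their images, so that
$W=Z'/\iota$. By (a), $W$ is a blow-up of $\PP^2$ at distinct points. At each
zero, the two components of $s$ are local coordinates. Hence $\psi$ extends to
an equivariant morphism $Z'\to P$, which sends each new exceptional curve
isomorphically onto a fibre of $\pi$. Passing to quotients gives a morphism
$f:W\to R$, which is surjective by (b).

By equivariance, $\psi$ sends $q^{-1}(F)$ to fixed points of $\iota$. So
$f(F)$ is disjoint from $R^\circ$, and in particular from $\Lambda$. Thus
$Z'\to W$ is \'etale over $f^{-1}(\Lambda)$, just as $P\to R$ is \'etale over
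$\Lambda$, and transversality can be checked on $\psi$. On the new exceptional
curves it holds because the fibres of $\pi$ are transverse to the foliation.
At all other points it is (c).
\end{proof}

\begin{rmk}
The surface $W$ is simply connected, yet the monodromy $\rho$ is infinite.
There is no conflict, because $\rho$ is only seen on $W\setminus F$, where the
twelve special fibres are double. The components $F_i$ of multiplicity one are
sent to points off $\Lambda$.
\end{rmk}

\section{Smooth surfaces in $\PP^3$ mapping onto blow-ups of the plane}
\label{S:space}

In this section, $W$ is the blow-up of $\PP^2$ at arbitrary distinct points
$x_1,\dots,x_n$.

\subsection{The twisted cubic and its secants}
Let $\Theta\subset\PP^3$ be a twisted cubic and $T_0$ the blow-up of $\PP^3$
along $\Theta$, with exceptional divisor $E$. We use the following classical
facts. A subscheme of $\Theta$ of length $m\le4$ spans a $\PP^{m-1}$. The net
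of quadrics through $\Theta$ defines a $\PP^1$-bundle
\[
T_0\longrightarrow\PP^2=\mathrm{Sym}^2\Theta,
\]
whose fibre over a divisor of degree two is the strict transform of the line
which that divisor spans.

After applying a general automorphism of $\PP^2$, we may assume that the $x_j$
correspond to reduced and pairwise disjoint divisors. The corresponding secant
lines $\ell_j$ are then pairwise disjoint. Each meets $\Theta$ in exactly two
points and is not tangent to it. So
\[
B=\Theta\cup\ell_1\cup\dots\cup\ell_n
\]
is a reduced curve whose only singularities are $2n$ nodes. Put
\[
T=T_0\times_{\PP^2}W.
\]
This is a $\PP^1$-bundle over $W$. By flatness of $T_0\to\PP^2$, it is also
the blow-up of $T_0$ along the union $\widetilde\ell$ of the strict transforms
of the $\ell_j$. Let $T_B$ be the blow-up of $\PP^3$ along $B$.

\begin{lemma}\label{L:TB}
The variety $T_B$ has finitely many singular points. There is a morphism
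$T\to T_B$ over $\PP^3$ which is an isomorphism over the smooth locus
$T_B^\circ$.
\end{lemma}

\begin{proof}
Near a node of $B$, choose analytic coordinates in which
\[
\ci_\Theta=(x,z),\qquad \ci_{\ell_j}=(y,z),\qquad \ci_B=(z,xy).
\]
In the chart $z=xz_1$ of $T_0$, the ideal $\ci_B$ becomes $x\cdot(z_1,y)$. In
the chart $x=zx_1$ it becomes $(z)$. Therefore
\[
\ci_B\cdot\co_{T_0}=\ci_{\widetilde\ell}\cdot\co_{T_0}(-E),
\]
an equality which is clear away from the nodes. So $T$ is the blow-up of
$\PP^3$ along $\ci_\Theta\cdot\ci_B$, and hence also the blow-up of $T_B$
along $\ci_\Theta\cdot\co_{T_B}$.

Away from the nodes, $T_B$ is smooth and this last ideal is invertible. Over a
node, $T_B$ has two charts. The chart $z=xyu$ is smooth, and there
$(x,z)=(x)$. The chart $xy=zv$ is singular only at the origin, and $(x,z)$ is
invertible away from the origin. The lemma follows.
\end{proof}

\subsection{General surfaces through the curve $B$}

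\begin{thm}[contains Theorem \ref{THM:image}]\label{T:space}
Let $d\ge3$ be such that $\ci_B(d-1)$ is globally generated, and put
$H=H^0(\PP^3,\ci_B(d))$.
\begin{enumerate}[(1)]
\item A general $s\in H$ defines a smooth surface $\Sigma\subset\PP^3$ which
admits a surjective morphism $\Sigma\to W$.
\item If $W\to R$ is a morphism transverse along $\Lambda$, then for almost
every $s\in H$ the composite $\Sigma\to W\to R$ is transverse along $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Smoothness is a case of the Bertini theorems of \cite{altman-kleiman}; we
recall the argument. Outside $B$, the usual Bertini theorem applies. Along the
smooth part of $B$, the derivative of $s$ is a section of the rank two bundle
$(\ci_B/\ci_B^2)(d)$. This bundle is generated by $H$, and lives on a curve,
so for general $s$ that section has no zero. At a node we have $s=az+bxy$ in
the coordinates above, and $a(0)\ne0$ for general $s$. Thus $\Sigma$ is
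smooth.

The sections of $\ci_B(d-1)$ embed $T_B$ in a product $\PP^3\times\PP^N$.
Composing with the Segre embedding, we see that $H$ defines a very ample
linear system on $T_B$. Its general member $\Sigma'$ is irreducible, smooth
and contained in $T_B^\circ$. Being irreducible, $\Sigma'$ is the strict
transform of $\Sigma$, that is, the blow-up of $\Sigma$ along $B$. As $B$ is a
Cartier divisor on the smooth surface $\Sigma$, we get $\Sigma'\simeq\Sigma$.

By Lemma \ref{L:TB}, we may regard $T_B^\circ$ as an open subset of $T$, and
$\Sigma'$ as a divisor in $T$. This gives the morphism
\[
\Sigma\simeq\Sigma'\subset T\longrightarrow W.
\]
The divisor $\Sigma'$ has degree $d-2>0$ on the strict transform of a general
secant of $\Theta$. It therefore meets every fibre of $T\to W$, and the
morphism is surjective.

(2) As $T\to W$ is a submersion, $T\to R$ is transverse along $\Lambda$. So the
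preimage $\Lambda'$ of $\Lambda$ in $T_B^\circ$ is null, and the pull-back
$\cg$ of $\cR$ is defined by submersions on an open neighbourhood
$U\subset T_B^\circ$ of $\Lambda'$. By very ampleness, $H$ generates $1$-jets
on $U$. Lemma \ref{L:A1} now shows that, for almost every $s$, the surface
$\Sigma'$ is not tangent to $\cg$ at any point of $\Lambda'$. This is the
required transversality.
\end{proof}

\begin{cor}
Theorem \ref{THM:main} and Corollary \ref{COR:levi} hold.
\end{cor}

\begin{proof}
Take $W\to R$ from Theorem \ref{T:plane}, and let $B$ be the associated curve.
Choose $d_0\ge3$ such that $\ci_B(d_0-1)$ is globally generated. For
$d\ge d_0$, Theorem \ref{T:space} provides a smooth surface $\Sigma$ of degree
$d$ and a surjective morphism $\Sigma\to R$ transverse along $\Lambda$.
Proposition \ref{P:pullback} then gives the minimal set $M$.

For the groups of Example \ref{examples}(a), $M$ is locally the preimage of a
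round circle under a holomorphic submersion. It is thus a real analytic
Levi-flat hypersurface, whose Levi foliation is the restriction of the ambient
foliation. It is connected because its leaves are dense.
\end{proof}

\section{Surfaces in an arbitrary threefold}\label{S:threefold}

Let $X$ be a smooth projective threefold and $L$ a very ample line bundle.
Four general sections of $L$ define a finite surjective morphism
$\varphi:X\to\PP^3$ with $\varphi^*\co(1)=L$.

\begin{prop}\label{P:translate}
Let $\Sigma\subset\PP^3$ be a smooth surface and $f:\Sigma\to R$ a surjective
morphism transverse along $\Lambda$. For almost every
$a\in\mathrm{PGL}_4(\C)$, the surface $\Sigma_a=(a\varphi)^{-1}(\Sigma)$ is
smooth, and $f\circ a\varphi:\Sigma_a\to R$ is transverse along $\Lambda$.
\end{prop}

\begin{proof}
The map $(a,x)\mapsto a\varphi(x)$ is a submersion. By Sard's theorem,
$a\varphi$ is transverse to $\Sigma$ for almost every $a$, and then $\Sigma_a$
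is smooth. Put $\cf=f^*\cR$ and $\Sigma^\circ=\Sigma\setminus\sing(\cf)$. For
$x\in X$ with $y=a\varphi(x)\in\Sigma^\circ$, consider the condition
\[\tag{$\star$}
\mathrm{Im}\,\mathrm d(a\varphi)_x+T_y\cf=T_y\PP^3.
\]
The image of $T_x\Sigma_a$ is $\mathrm{Im}\,\mathrm d(a\varphi)_x\cap
T_y\Sigma$. Under $(\star)$, this image and $T_y\cf$ span $T_y\Sigma$. So it
suffices to show that, for almost every $a$, condition $(\star)$ holds
whenever $y$ lies in the null set $f^{-1}(\Lambda)\subset\Sigma^\circ$.

The condition holds wherever $\mathrm d\varphi$ has rank three. Divide the
rest of $X$ into finitely many smooth, irreducible, locally closed
subvarieties $X'$, on each of which $\mathrm d\varphi$ has constant rank
$r\le2$. As $\varphi$ is finite, $\varphi|_{X'}$ is generically an immersion,
so $\dim X'\le r$. Let
\[
I=\{(a,x)\in\mathrm{PGL}_4(\C)\times X'\,:\,
a\varphi(x)\in\Sigma^\circ\text{ and $(\star)$ fails}\}.
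\]
If $r\le1$, then $I$ is the preimage of $\Sigma^\circ$ under a submersion to
$\PP^3$, so $\dim I\le15+1-1$. If $r=2$, the map
\[
(a,x)\longmapsto\big(a\varphi(x),\,\mathrm{Im}\,\mathrm d(a\varphi)_x\big)
\]
is a submersion to the five-dimensional homogeneous variety of pairs
$(y,\Pi)$, with $\Pi\subset T_y\PP^3$ a plane. Here $I$ is the preimage of the
three-dimensional submanifold
$\{(y,\Pi):y\in\Sigma^\circ,\ T_y\cf\subset\Pi\}$, so $\dim I\le15+2-2$.

In both cases $I$ is a manifold of dimension at most
$15=\dim\mathrm{PGL}_4(\C)$, and $I\to\Sigma^\circ$ is a submersion. We
conclude by Lemma \ref{L:A0}.
\end{proof}

\begin{cor}
Theorem \ref{THM:threefold} holds.
\end{cor}

\begin{proof}
For $d\ge d_0$, apply Proposition \ref{P:translate} to the morphism
$\Sigma\to R$ constructed in Section \ref{S:space}. The surface $\Sigma_a$ is
a smooth member of $|L^{\otimes d}|$. It is connected, being an ample divisor,
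and it maps onto $R$. Proposition \ref{P:pullback} applies.
\end{proof}

\appendix
\section{Generalities on transversality along a null set}\label{S:appendix}

A general map from a surface is tangent to a foliation at isolated points. The
lemmas below say that these points can be kept off a given null set. All
manifolds are second countable.

\begin{lemma}\label{L:A0}
Let $u:I\to A$ and $v:I\to U$ be holomorphic maps of complex manifolds, with
$\dim I\le\dim A$ and $v$ a submersion. If $N\subset U$ is null, then
$u(v^{-1}(N))$ is null in $A$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $v^{-1}(N)$ is null in $I$. A locally Lipschitz map to a
manifold of equal or greater dimension sends null sets to null sets.
\end{proof}

\begin{lemma}\label{L:A1}
Let $U$ be a complex threefold with a regular foliation $\cg$, and let
$N\subset U$ be null. Let $H$ be a space of sections of a line bundle which
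generates $1$-jets on $U$. For almost every $s\in H$, there is no $x\in N$ with
$s(x)=0$ and $\mathrm ds_x|_{T_x\cg}=0$.
\end{lemma}

\begin{proof}
The pairs $(s,x)$ with $s(x)=0$ and $\mathrm ds_x|_{T_x\cg}=0$ form a vector
subbundle $I\subset H\times U$ of corank three. So $\dim I=\dim H$, and Lemma
\ref{L:A0} applies to the two projections.
\end{proof}

\begin{lemma}\label{L:A2}
Let $\cv$ be a rank two bundle on a complex surface $U$, and $\cg$ a regular
foliation on $\PP(\cv)$ transverse to the fibres. Let $N\subset\PP(\cv)$ be a
union of leaves which meets each fibre in a null set. Let $H$ be a space of
sections of $\cv$ which generates $1$-jets on $U$. For almost every $s\in H$,
the map $x\mapsto[s(x)]$ is transverse to $\cg$ at each $x$ with $s(x)\ne0$
and $[s(x)]\in N$.
\end{lemma}

\begin{proof}
Countably many small balls cover $U$, so we may assume that $U$ is a ball and
that $\PP(\cv)=U\times\PP^1$, with leaves $U\times\{w\}$. Then $N=U\times N_0$
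with $N_0$ null. As $U$ is simply connected, this trivialization comes from
one of $\cv$. On the open subset of $H\times U$ where $s(x)\neq0$, consider
\[
(s,x)\longmapsto\big([s(x)],\,\mathrm d[s]_x\big),
\]
a map to the total space of the rank two bundle
$\mathrm{Hom}(\C^2,T_{\PP^1})$ over $\PP^1$. Since $H$ generates $1$-jets,
this map is a submersion, even for fixed $x$. The preimage $I$ of the zero
section is therefore a manifold of dimension $\dim H$, and $I\to\PP^1$ is a
submersion. The sections to be excluded form the image in $H$ of the part of
$I$ lying over $N_0$. This image is null by Lemma \ref{L:A0}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{altman-kleiman}
A.~Altman and S.~Kleiman, \emph{Bertini theorems for hypersurface sections
containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem{artin}
M.~Artin, \emph{Some numerical criteria for contractability of curves on
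algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{beardon}
A.~F.~Beardon, \emph{The geometry of discrete groups}, Graduate Texts in
Mathematics 91, Springer, 1983.

\bibitem{brunella-perrone}
M.~Brunella and C.~Perrone, \emph{Exceptional singularities of codimension one
holomorphic foliations}, Publ. Mat. \textbf{55} (2011), 295--312.

\bibitem{cls}
C.~Camacho, A.~Lins Neto and P.~Sad, \emph{Minimal sets of foliations on
complex projective spaces}, Publ. Math. IH\'ES \textbf{68} (1988), 187--203.

\bibitem{canales}
C.~Canales Gonz\'alez, \emph{Levi-flat hypersurfaces and their complement in
complex surfaces}, Ann. Inst. Fourier \textbf{67} (2017), 2423--2462.

\bibitem{correa-reis}
M.~Corr\^ea and F.~Reis, \emph{Singularities in leaf closures on complex
surfaces}, arXiv:2611.12402.

\bibitem{deroin-dupont}
B.~Deroin and C.~Dupont, \emph{Topology and dynamics of laminations in
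surfaces of general type}, J. Amer. Math. Soc. \textbf{29} (2016), 495--535.

\bibitem{diederich-ohsawa}
K.~Diederich and T.~Ohsawa, \emph{Harmonic mappings and disc bundles over
compact K\"ahler manifolds}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985),
819--833.

\bibitem{inose}
H.~Inose, \emph{On certain Kummer surfaces which can be realized as
non-singular quartic surfaces in $\PP^3$}, J. Fac. Sci. Univ. Tokyo Sect. IA
Math. \textbf{23} (1976), 545--560.

\bibitem{lee-park}
Y.~Lee and J.~Park, \emph{A simply connected surface of general type with
$p_g=0$ and $K^2=2$}, Invent. Math. \textbf{170} (2007), 483--505.

\bibitem{linsneto}
A.~Lins Neto, \emph{A note on projective Levi flats and minimal sets of
algebraic foliations}, Ann. Inst. Fourier \textbf{49} (1999), 1369--1385.

\bibitem{ohsawa}
T.~Ohsawa, \emph{A Levi-flat in a Kummer surface whose complement is strongly
pseudoconvex}, Osaka J. Math. \textbf{43} (2006), 747--750.

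\end{thebibliography}

\end{document}
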